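\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\La}{L_{\alpha}}
\newcommand{\sg}{\mathrm{sign}(\rho)}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\begin{document}

\title{A Short Proof of the Theorem on\\ Guessing Under Source Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sundaresan showed that the min-sup redundancy in guessing, with side
information, a source from a known family is the $\La$-radius of the family to
within $\log(1+\ln|\X|)$, and that an $\La$-center supplies a good guessing
list. This paper gives a short proof for arbitrary families that uses no prior
on the family, no duality, and no derivative. The main observation is that a
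suitable power mean of two centers meets the same bound as they do, while
leaving some probability unspent. The original assertion that the center is
unique is false as stated when there is side information, and the argument
yields a corrected form. The capacity formula and the Pythagorean property are
then obtained from one further lemma.
\end{abstract}

\section{Introduction}

A guesser observes $Y$ and then names the elements of a finite set $\X$, one at
a time, until the value of $X$ is named \cite{Massey}, \cite{Arikan}. Suppose
that the joint probability mass function (PMF) of $(X,Y)$ is known only to lie
in a family $\T$. One guessing list must then serve the whole family. How much
does this cost in the $\rho$th moment of the number of guesses?

Sundaresan \cite[Theorems 10 and 11]{Sun} answered this question by means of a
divergence $\La$, where $\alpha=1/(1+\rho)$. The family has an $\La$-center,
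guessing in the order given by the center is nearly optimal, and the min-sup
redundancy is the $\La$-radius to within $\log(1+\ln|\X|)$. Our aim is a simpler
proof of this result.

Most of the work in \cite{Sun} goes into the center. Following Gallager
\cite{Gallager}, that proof places priors on $\T$, sets up a dual capacity
problem, and extracts a limit of nearly optimal mixtures. It then differentiates
along a perturbed prior to show that the limit is a center, and compares two
sequences of priors for uniqueness. Without side information, the problem is
equivalent to that of the R\'enyi center, and finite families are covered by
Csisz\'ar \cite{Csiszar}. For arbitrary families on a finite alphabet, van Erven
and Harremo\"es \cite{EH} obtained existence by compactness, and left uniqueness
as part of their Conjecture~1. Nakibo\u{g}lu \cite[Theorem 1]{Nak} proved
existence and uniqueness on general measurable spaces, extending work of
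Kemperman and Augustin, again by way of capacity. For recent conditional
capacity theorems, see Bondaschi and Gastpar \cite{BG}.

We dispense with the dual problem. The idea is easiest to see without side
information. After tilting, a PMF $q$ enters the divergence only through
$\E[q(X)^{-\rho}]$. Suppose that $q_1\neq q_2$ are both optimal, and put
\[
 r=\Bigl(\tfrac12 q_1^{-\rho}+\tfrac12 q_2^{-\rho}\Bigr)^{-1/\rho}.
\]
By linearity of expectation, $r$ meets the optimal bound for every source. By
the power mean inequality, its total mass $Z$ is less than 1. Hence $r/Z$ beats
the optimum by $\log(1/Z)$, which is absurd. The gain is the same for all
sources, so neither their supports nor the attainment of the supremum over $\T$
needs attention.

The ingredients are not new. The comparison of lists with PMFs in Proposition
\ref{prop:lists} is that of Arikan \cite{Arikan} and Sundaresan \cite{Sun}. The
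convexity proof of Lemma \ref{lem:jensen} is essentially that of Kumar
\emph{et al.} \cite[Proposition 1]{Kumar}, who streamlined the bounds for a
single mismatched source. The existence argument is as in \cite{EH}. Normalized
power means of PMFs appear in \cite{Amari} and \cite{EH}, and averaging two
minimizers is the classical route to uniqueness of a Chebyshev center. What we
have not found elsewhere is the use of unspent mass to replace the capacity
argument, and the resulting uniqueness statement with side information.

The paper is organized as follows. Section \ref{sec:mismatch} relates redundancy
to $\La$. Section \ref{sec:problem} states the two parts of the main result and
proves the one on guessing. Section \ref{sec:center} proves the one on centers,
which completes the proof. Section \ref{sec:example} shows why the uniqueness
claim has to be corrected. Section \ref{sec:further} is a supplement on capacity
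and projection, and Section \ref{sec:conclusion} concludes.

\section{Redundancy under mismatch}
\label{sec:mismatch}

Let $\X$ and $\Y$ be finite sets, $\rho>-1$, $\rho\neq0$, and
$\alpha=1/(1+\rho)$. Logarithms are to base 2, and $0\cdot\infty=0$. An
\emph{array} is a function $V:\X\times\Y\to[0,\infty)$, and $V(\cdot,y)$ is its
\emph{row} $y$. A \emph{kernel} $q(x|y)$ is an array whose rows sum to 1. Define
\[
 h_y(V)=\Bigl(\sum_x V(x,y)^{\alpha}\Bigr)^{1/\alpha},\qquad
 h(V)=\sum_y h_y(V),\qquad
 V'(x|y)=\Bigl(\frac{V(x,y)}{h_y(V)}\Bigr)^{\alpha}.
\]
The kernel $V'$ is the \emph{tilt} of $V$. As in \cite{Sun}, it is taken to be
uniform on a zero row. Every kernel $q$ is the tilt of a PMF, for instance of
$Q\propto q^{1/\alpha}$.

For a PMF $P$ on $\X\times\Y$ and a function $u:\X\times\Y\to(0,\infty]$, let
\[
 \ell_P(u)=\frac1\rho\log\frac{\E_P[u(X,Y)^{\rho}]}{h(P)} .
\]
This is nondecreasing in $u$, and $\ell_P(cu)=\ell_P(u)+\log c$ for $c>0$.

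A \emph{guessing list} is an array $G$ each of whose rows is a bijection onto
$\{1,\ldots,|\X|\}$. The list $G_Q$ ranks each row in decreasing order of $Q$,
with ties broken arbitrarily. The divergence and the redundancy of \cite{Sun}
are
\[
 \La(P,Q)=\ell_P(1/Q'),\qquad R(P,G)=\ell_P(G)-\ell_P(G_P).
\]

To treat both signs of $\rho$ together, put $\varphi(t)=\sg\,t^{-\rho}$ for
$t\geq0$, with $\varphi(0)=\infty$ if $\rho>0$. The function $\varphi$ is
strictly decreasing, and strictly convex where finite. Write
\[
 \ip{V}{q}=\sum_{x,y}V(x,y)\,\varphi(q(x|y)),\qquad g(V)=\sg\,h(V).
\]
Then
\begin{equation}
\label{eq:link}
 \frac{\ip{P}{Q'}}{h(P)}=\sg\,2^{\rho\La(P,Q)},
\end{equation}
which is a strictly increasing function of $\La(P,Q)$.

\medskip
\begin{lemma}
\label{lem:jensen}
For every array $V$ and kernel $q$, we have $\ip{V}{q}\geq g(V)$, with equality
if and only if $q=V'$ on the nonzero rows of $V$. In particular,
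$\La(P,Q)\geq0=\La(P,P)$. \hfill$\Box$
\end{lemma}
\medskip

\begin{IEEEproof}
On a nonzero row, $V(x,y)=h_y(V)\,p(x)^{1+\rho}$ with $p=V'(\cdot|y)$. With sums
taken over the support of $p$, Jensen's inequality gives
\[
 \sum_x p(x)^{1+\rho}\varphi(q(x|y))
 =\sum_x p(x)\,\varphi\Bigl(\frac{q(x|y)}{p(x)}\Bigr)
 \geq\varphi\Bigl(\sum_x q(x|y)\Bigr)\geq\varphi(1)=\sg,
\]
with equality throughout exactly when $q(\cdot|y)=p$. Multiply by $h_y(V)$ and
sum over $y$.
\end{IEEEproof}
\medskip

Let $s=\sum_{i=1}^{|\X|}1/i$, so that $s\leq1+\ln|\X|$. For any list $G$, the
array $1/(sG)$ is a kernel. Let $Q_G$ be a PMF with this tilt.

\medskip
\begin{proposition}
\label{prop:lists}
For all PMFs $P,Q$ and every list $G$,
\[
 R(P,G_Q)\leq\La(P,Q)+\log s,\qquad R(P,G)\geq\La(P,Q_G)-\log s .
\]
\hfill$\Box$
\end{proposition}
\medskip

\begin{IEEEproof}
The $i$th largest entry of a PMF is at most $1/i$, so $G_Q\leq1/Q'$. Also,
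$G=1/(sQ_G')$. Therefore
\begin{equation}
\label{eq:lists}
 \ell_P(G_Q)\leq\La(P,Q),\qquad \ell_P(G)=\La(P,Q_G)-\log s .
\end{equation}
With $Q=P$ and $G=G_P$, these and Lemma \ref{lem:jensen} give
$-\log s\leq\ell_P(G_P)\leq0$. Now subtract $\ell_P(G_P)$ from each relation in
(\ref{eq:lists}).
\end{IEEEproof}

\section{Problem statement and main result}
\label{sec:problem}

Let $\T$ be any nonempty set of PMFs on $\X\times\Y$. Its \emph{$\La$-radius} is
\[
 C=\inf_Q\,\sup_{P\in\T}\La(P,Q),
\]
and a PMF that attains the infimum is a \emph{center}. The function $h$ is
continuous and positive on the compact set of PMFs, and so lies there between
two positive constants. The uniform $Q$ has
$\La(P,Q)=\log|\X|-\frac1\rho\log h(P)$. Hence $0\leq C<\infty$.

\medskip
\begin{thm}[Existence and uniqueness of the center]
\label{thm:center}
Let $0<\alpha<\infty$, $\alpha\neq1$. A center exists. Moreover, if $B$ is the
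set of all $y$ such that the tilts of some two centers differ in row $y$, then
\begin{equation}
\label{eq:B}
 \inf_{P\in\T}P\{Y\in B\}=0 .
\end{equation}
In particular, the center is unique when $|\Y|=1$. \hfill$\Box$
\end{thm}
\medskip

We prove this in Section \ref{sec:center}.

\medskip
\emph{Remark}: On a nonzero row, the tilt and the conditional PMF of $X$ given
$y$ determine each other. Thus (\ref{eq:B}) shows that the conditional PMF of
the center is unique at every $y$ with $\inf_{P\in\T}P\{Y=y\}>0$, and in every
case at one $y$ at least. Theorem 10 of \cite{Sun} asserts that the joint PMF is
unique for every $\Y$. Section \ref{sec:example} shows that this fails whenever
$|\Y|\geq2$.

\medskip
\begin{thm}[Guessing under uncertainty]
\label{thm:guess}
Let $\rho>0$. There is a list $G^*$, namely $G_{Q^*}$ for any center $Q^*$, with
\[
 \sup_{P\in\T}R(P,G^*)\leq C+\log(1+\ln|\X|).
\]
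In the other direction, every list $G$ satisfies
\[
 \sup_{P\in\T}R(P,G)\geq C-\log(1+\ln|\X|).
\]
\hfill$\Box$
\end{thm}
\medskip

\begin{IEEEproof}
Take suprema over $P\in\T$ in Proposition \ref{prop:lists}, and use
$\sup_P\La(P,Q^*)=C\leq\sup_P\La(P,Q_G)$.
\end{IEEEproof}

\section{The $\La$-center of a family}
\label{sec:center}

\begin{IEEEproof}[Proof of Theorem \ref{thm:center}]
By (\ref{eq:link}), $Q$ is a center if and only if $Q'$ minimizes
\[
 W(q)=\sup_{P\in\T}\frac{\ip{P}{q}}{h(P)}
\]
over the compact set of kernels. As a supremum of continuous functions with
values in $(-\infty,\infty]$, $W$ is lower semicontinuous. It therefore attains
its minimum $K=\sg\,2^{\rho C}$, and a center exists.

Choose minimizers $q_1,\ldots,q_k$ that include, for each $y\in B$, two that
differ in row $y$. Define an array $r$, entry by entry, by
\[
 \varphi(r)=\frac1k\sum_{i=1}^k\varphi(q_i).
\]
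Since $\varphi$ is strictly convex and strictly decreasing,
$r\leq\frac1k\sum_i q_i$, with strict inequality at each entry where the $q_i$
are not all equal. (If some $\varphi(q_i)$ is infinite at an entry, then $r=0$
there and the claim is clear.) So each row of $r$ has sum at most 1, and each
row in $B$ has sum less than 1.

Spread the missing mass of each row evenly over that row. The result is a kernel
$q\geq r$, with $q>r$ at every entry of every row in $B$. There are finitely
many entries, so some $\delta>0$ satisfies
$\varphi(q)+\delta\,1\{y\in B\}\leq\varphi(r)$ at all of them. Taking
expectations under any $P\in\T$, we get
\[
 \ip{P}{q}+\delta\,P\{Y\in B\}\leq\frac1k\sum_{i=1}^k\ip{P}{q_i}\leq K\,h(P).
\]
Since $h$ is bounded on $\T$, failure of (\ref{eq:B}) would give $W(q)<K$, a
contradiction.

When $|\Y|=1$, (\ref{eq:B}) forces $B=\emptyset$, and a PMF is determined by its
tilt.
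\end{IEEEproof}

\section{An example}
\label{sec:example}

If the kernel $q$ minimizes $W$, then $Q(x,y)\propto w(y)\,q(x|y)^{1/\alpha}$ is
a center for every positive function $w$. The joint PMF is therefore never
unique when $|\Y|\geq2$.

The conditional PMF need not be unique either. Let $\X=\{1,2,3\}$ and
$\Y=\{a,b\}$, and let $\T$ consist of the point masses $P_1,P_2,P_3$ at $(1,a)$,
$(2,a)$, $(1,b)$. The point mass at $(x,y)$ has divergence $-\log Q'(x|y)$ from
$Q$. Hence $C=\log2$, and the centers are the PMFs with
\[
 Q'(\cdot|a)=(\tfrac12,\tfrac12,0),\qquad Q'(1|b)\geq\tfrac12 .
\]
Here $B=\{b\}$, even though one source in $\T$ produces $Y=b$ with probability
1. The infimum in (\ref{eq:B}) thus cannot be replaced by a supremum.

\section{Capacity and $\La$-projection}
\label{sec:further}

Nothing in this section is needed for Theorems \ref{thm:center} and
\ref{thm:guess}. The dual proof in \cite{Sun} has two by-products, a capacity
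formula for the radius and a description of the center as a mixture. We recover
them here, together with the Pythagorean property. The next lemma is the usual
first-order condition for a concave maximum. It replaces the derivative
computations in \cite[Propositions 15 and 24]{Sun}; see also
\cite[Theorem 9]{KS}.

\medskip
\begin{lemma}
\label{lem:first}
Let $F$ and $V$ be arrays such that $V$ vanishes on every zero row of $F$, and
let $F_t=(1-t)F+tV$. Then $g(F_t)\leq g(F)$ for all $t\in[0,1]$ if and only if
$\ip{V}{F'}\leq g(F)$. \hfill$\Box$
\end{lemma}
\medskip

\begin{IEEEproof}
Both directions use Lemma \ref{lem:jensen}. If $\ip{V}{F'}\leq g(F)$, then
$g(F_t)\leq\ip{F_t}{F'}\leq g(F)$. Conversely, for $0<t<1$,
\[
 g(F)\geq g(F_t)=(1-t)\ip{F}{F_t'}+t\ip{V}{F_t'}\geq(1-t)\,g(F)+t\ip{V}{F_t'},
\]
so $\ip{V}{F_t'}\leq g(F)$. Let $t\downarrow0$, and note that $F_t'\to F'$ on
the nonzero rows of $F$.
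\end{IEEEproof}

\medskip
\begin{proposition}[Radius equals capacity]
\label{prop:capacity}
Let $\mathcal{M}$ be the closed convex hull of $\{P/h(P):P\in\T\}$. Then
$K=\max_{\mathcal{M}}g$. For any maximizer $F$, the tilt of every center equals
$F'$ on the nonzero rows of $F$. \hfill$\Box$
\end{proposition}
\medskip

\begin{IEEEproof}
The set $\mathcal{M}$ is compact. Let $q$ minimize $W$. The arrays $V$ with
$\ip{V}{q}\leq K$ form a closed convex set that contains every $P/h(P)$,
$P\in\T$. Hence
\begin{equation}
\label{eq:weak}
 g(V)\leq\ip{V}{q}\leq K,\qquad V\in\mathcal{M}.
\end{equation}
Next, add $\varepsilon>0$ to every entry of every member of $\mathcal{M}$, and
let $A_\varepsilon$ maximize $g$ on the shifted set. It has no zero row, so
Lemma \ref{lem:first} gives
$\ip{V+\varepsilon}{A_\varepsilon'}\leq g(A_\varepsilon)$ for all
$V\in\mathcal{M}$. Since $\varphi\geq-1$ on $[0,1]$,
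\[
 K\leq W(A_\varepsilon')\leq g(A_\varepsilon)+\varepsilon|\X||\Y|.
\]
As $\varepsilon\downarrow0$, the right side tends to $\max_{\mathcal{M}}g$,
because $g$ is uniformly continuous on bounded sets. Thus (\ref{eq:weak}) holds
with equality at $V=F$, and the equality case of Lemma \ref{lem:jensen} gives
the last assertion.
\end{IEEEproof}
\medskip

\emph{Remarks}: 1) The mixtures $\int P/h(P)\,d\mu(P)$ over priors $\mu$ form a
dense subset of $\mathcal{M}$, so this is the identity $K_-=K_+$ of
\cite[Proposition 15]{Sun}. When $|\Y|=1$, the center is $F$ normalized to a
PMF, and so lies in the closed convex hull of $\T$.

2) With side information, the normalized $F$ need not be a center, although it
is the PMF constructed in \cite{Sun}. In Section \ref{sec:example} the centers
disagree in row $b$, so $F$ vanishes there and $F=(P_1+P_2)/2$. But
$\La(P_3,F)=\log3>C$. The proof in Section \ref{sec:center} does not meet this
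difficulty.

\medskip
\begin{proposition}[Pythagorean property]
Let $P,Q,S$ be PMFs with $\La(P,S)$ and $\La(Q,S)$ finite, and let $P$ vanish on
every zero row of $Q$. Then $Q$ minimizes $\La(\cdot,S)$ on the segment from $Q$
to $P$ if and only if
\[
 \La(P,S)\geq\La(P,Q)+\La(Q,S).
\]
\hfill$\Box$
\end{proposition}
\medskip

\begin{IEEEproof}
The linear function $N(U)=\sg\ip{U}{S'}$ is finite and positive on the segment.
Put $F=Q/N(Q)$ and $V=P/N(P)$. As $t$ runs over $[0,1]$, $F_t$ runs over the
arrays $U/N(U)$ with $U$ on the segment. By (\ref{eq:link}),
\[
 g\bigl(U/N(U)\bigr)=\sg\,2^{-\rho\La(U,S)},\qquad
 \ip{V}{F'}=\sg\,2^{-\rho[\La(P,S)-\La(P,Q)]}.
\]
Since $z\mapsto\sg\,2^{-\rho z}$ is strictly decreasing, the claim is Lemma
\ref{lem:first}.
\end{IEEEproof}
\medskip

\emph{Remark}: The condition on zero rows is automatic when $|\Y|=1$. It is
absent from \cite[Proposition 24]{Sun}, but is needed in general. In Section
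\ref{sec:example}, take $Q=P_1$, $P=P_3$, and $S=(P+Q)/2$. Then $\La(\cdot,S)$
vanishes on the segment, while $\La(P,Q)=\log3$.

\section{Concluding remarks}
\label{sec:conclusion}

The proof of the main result uses a sorting inequality, a harmonic sum, Jensen's
inequality, and compactness of the set of kernels. It requires no measurable
structure on $\T$, and it treats all orders $\alpha\neq1$, side information, and
zero probabilities in one argument. Finiteness of the alphabets is used, so for
general measurable spaces the proof does not replace that of \cite{Nak}.

\end{document}
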